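\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cone}{\operatorname{cone}}

\title[Maximal neighbourly polytopes]
{On neighbourly $4$-polytopes to which no vertex can be added}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shemer asked whether every neighbourly polytope can be extended to a neighbourly polytope with one more vertex. We show that this fails in dimension $4$: every cyclic $4$-polytope with $N\ge9$ vertices lies in a neighbourly polytope with $2N$ vertices which has no such extension. The obstruction applies to these polytopes as they stand, and we do not decide whether it survives a change of realization. We also obtain neighbourly $4$-polytopes without universal edges on every even number $n\ge18$ of vertices.
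\end{abstract}

\maketitle

\tableofcontents

\section{Statement of results; notion of maximal neighbourly polytope}

A convex polytope of dimension $2m$ is \emph{neighbourly} if and only if any $m$ of its vertices form the vertex set of a face. In dimension $4$ this says that any two vertices are joined by an edge. We identify $\R^{4}$ with the hyperplane of $\R^{5}$ on which the first coordinate is $1$, and we call a $4$-polytope \emph{cyclic} when its vertices can be listed so that the determinants of five of them, taken in the order of the list, are all non-zero and of one sign. The standard examples have their vertices on the moment curve $t\mapsto(1,t,t^{2},t^{3},t^{4})$. They are neighbourly, and they remain so when further points of the curve are added. This article is about polytopes for which no further point is available.

\begin{definition}
A neighbourly $4$-polytope in $\R^{4}$ with vertex set $V$ is called \emph{maximal} if there is no point $p\in\R^{4}$ outside $V$ for which $V\cup\{p\}$ is the vertex set of a neighbourly $4$-polytope.
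\end{definition}

In his 1982 paper on the sewing construction, Shemer \cite{Shemer} asked whether every neighbourly polytope can be extended by a vertex. Sewing gives a positive answer for polytopes which possess a universal flag of faces, and Padrol \cite{Padrol} has generalized the construction to a larger class of flags and to oriented matroids. Miyata and Padrol \cite{MiyataPadrol} gave computational evidence for a positive answer in general. In particular, their enumeration shows that every neighbourly oriented matroid of rank $5$ with at most $11$ elements has a neighbourly extension. Our main theorem is that maximal polytopes nevertheless exist, and that they occur arbitrarily close to cyclic ones.

\begin{theorema}
Let $C$ be a cyclic $4$-polytope with $N\ge9$ vertices. Then every neighbourhood of $C$ contains a maximal neighbourly $4$-polytope with $2N$ vertices, $N$ of which are the vertices of $C$.
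\end{theorema}

Convex polygons can always be extended, so $4$ is the least even dimension in which this can happen. Shemer's question also has a weaker, combinatorial form, in which the polytope may be replaced by a combinatorially equivalent one before the new vertex is chosen. Theorem A does not settle that form: see Remark \ref{scope}.

An edge of a neighbourly $4$-polytope with $n$ vertices is \emph{universal} if and only if the quotient by that edge is a polygon with $n-2$ vertices. These are the edges onto which one can sew. The only neighbourly $4$-polytope without universal edges that we know of in the literature is the $10$-vertex example of Bokowski and Sturmfels \cite{BokowskiSturmfels}, although oriented matroids of rank $5$ with this property on $11$ and $12$ elements are found in \cite{MiyataPadrol}. Theorem A yields an infinite family.

\begin{theoremb}
For every even $n\ge18$ there is a neighbourly $4$-polytope with $n$ vertices and no universal edge.
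\end{theoremb}

To prove Theorem A we place a new vertex near each of the $N$ universal edges of $C$. Taken on its own, each new vertex is sewn onto $C$ in Shemer's sense. We insert them all at once and at comparable distances from $C$, so that adjacent ones interact. At each edge the interaction is governed by three numbers $L$, $M$, $R$. The inequality $M<L+R$ is used to join the two adjacent new vertices to each other, whereas a further vertex near that edge would require $M\ge L+R$.

\section{Supporting functionals of cyclic polytopes}

It is convenient to work with vectors and linear functionals on $\R^{5}$.

\begin{definition}
Let $V$ be a finite subset of $\R^{5}$. A \emph{witness} for a pair $\{v,v'\}\subset V$ is a linear functional which vanishes at $v$ and $v'$ and is positive on the rest of $V$. We say that $V$ is \emph{neighbourly} if and only if every pair has a witness.
\end{definition}

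This property is unaffected when the vectors are multiplied by positive scalars. For a subset of $\R^{4}$ which spans $\R^{5}$, it says that the set is the vertex set of a neighbourly $4$-polytope.

\begin{notation}
From now on $C$ is a cyclic $4$-polytope with vertices $u_{0},\dots,u_{N-1}$, where $N\ge9$, and $\R^{5}$ is oriented so that the determinants in the definition are positive. Indices are read modulo $N$. Put $e_{k}=\{u_{k},u_{k+1}\}$, and write $\cone e_{k}$ for the set of non-negative combinations of these two vectors. When $e_{i}$ and $e_{j}$ are disjoint put
\[ F_{i,j}=\det(u_{i},u_{i+1},u_{j},u_{j+1},\,\cdot\,),\qquad\text{and put}\qquad c_{k}=F_{k-1,k+1}. \]
A functional is \emph{supporting} if it is non-zero and is non-negative at every $u_{k}$.
\end{notation}

By Gale's evenness condition (\cite{Grunbaum}, Section 4.7), the facets of $C$ are the tetrahedra spanned by the sets $e_{i}\cup e_{j}$ with $e_{i}\cap e_{j}=\varnothing$, and $F_{i,j}$ is positive at the remaining vertices. A supporting functional which vanishes on a set of vertices is a non-negative combination of those $F_{i,j}$ which vanish on that set. We shall often use the following instances.
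\[
\begin{array}{l|l}
\text{set of vertices}&\text{facet functionals vanishing on it}\\ \hline
e_{i}\cup e_{j}\ \text{ with }e_{i}\cap e_{j}=\varnothing&F_{i,j}\\
\{u_{k-1},u_{k},u_{k+1}\}&c_{k-1},\ c_{k}\\
\{u_{0}\}\cup e_{i}\ \text{ with }2\le i\le N-3&F_{-1,i},\ F_{0,i}\\
e_{-1}&c_{-1},\ c_{0},\ \text{and }F_{-1,i}\text{ for }2\le i\le N-3
\end{array}
\]

\begin{lemma}\label{ratio}
\leavevmode
\begin{enumerate}
\item
The ratio $c_{k}/c_{k-1}$ increases strictly from $0$ to $\infty$ along the list $u_{k+2},u_{k+3},\dots,u_{k+N-2}$.
\item
If $e_{i}$ is disjoint from $e_{j-1}\cup e_{j}$ then $F_{i,j}/F_{i,j-1}$ increases strictly from $0$ to $\infty$ along the list $u_{j+1},u_{j+2},\dots,u_{j+N-1}$ with the members of $e_{i}$ omitted.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $u_{j}\notin e_{i}$. List the vertices outside $e_{i}\cup\{u_{j}\}$ in cyclic order, starting after $u_{j}$, and let $a$ be the first and $b$ the last. Put $D(v,v')=\det(u_{i},u_{i+1},u_{j},v,v')$. Cyclic permutations of five vectors are even, and so is moving a pair of vectors past a third. Hence $D(v,v')>0$ whenever $v$ precedes $v'$. The Pl\"ucker relation
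\[ D(a,v')D(v,b)-D(a,v)D(v',b)=D(a,b)D(v,v') \]
now shows that $D(a,\cdot)/D(\cdot,b)$ increases strictly. This is (ii), and it is (i) when $i=k-1$ and $j=k+1$.
\end{proof}

\begin{lemma}\label{uniform}
Let $d$ be a vector which is not a multiple of $u_{0}$, and suppose that $F_{-1,i}(d)F_{0,i}(d)\le0$ for $2\le i\le N-3$. Then one of the following holds for all these $i$ simultaneously:
\[ \textup{(a)}\quad F_{-1,i}(d)\ge0\ge F_{0,i}(d);\qquad\qquad \textup{(b)}\quad F_{-1,i}(d)\le0\le F_{0,i}(d). \]
\end{lemma}
\begin{proof}
All indices in this proof lie between $2$ and $N-3$. We claim first that $F_{-1,i}(d)$ and $F_{0,i}(d)$ are never both zero. If they were then $d$ would be congruent modulo $u_{0}$ to a linear combination of the members of $e_{i}$. Choose $j=i\pm1$. Both $F_{-1,j}(d)$ and $F_{0,j}(d)$ have the sign of the coefficient of the member of $e_{i}$ outside $e_{j}$, so this coefficient is zero. Now choose $j$ so that $e_{j}$ does not contain the other member of $e_{i}$. The second coefficient vanishes for the same reason, and this contradicts the hypothesis on $d$.

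Thus each $i$ satisfies exactly one of (a) and (b), and it suffices to compare $i$ with $i+1$. The four functionals involved vanish at $u_{0}$ and $u_{i+1}$, so they are linearly dependent. Evaluating a dependence at $u_{-1}$, $u_{1}$, $u_{i}$ and $u_{i+2}$, we see that it equates a positive combination of $F_{-1,i}$ and $F_{0,i+1}$ with a positive combination of $F_{0,i}$ and $F_{-1,i+1}$. If $i$ and $i+1$ satisfied different alternatives then, at $d$, the two terms on one side would be non-negative and the two on the other side would be non-positive. All four would vanish, contrary to the claim.
\end{proof}

\section{Doubling a cyclic polytope}

Fix an integer $r$ with $4\le r\le N-4$ and $2r\ne N$. The choice $r=4$ is always possible, and we allow other values only for the sake of symmetry. Put
\[ w_{k}=u_{k+r}+u_{k+r+1}. \]
A supporting functional is positive at $w_{k}$ unless it vanishes on $e_{k+r}$. In particular $c_{k}$ is positive at $w_{k-1}$, $w_{k}$ and $w_{k+1}$.

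\begin{definition}\label{doubling}
Given positive weights $A_{k},B_{k}$, put $m_{k}=A_{k}u_{k}+B_{k}u_{k+1}$ and
\[ L_{k}=\frac{A_{k}}{B_{k-1}}\,c_{k}(w_{k-1}),\qquad M_{k}=c_{k}(w_{k}),\qquad R_{k}=\frac{B_{k}}{A_{k+1}}\,c_{k}(w_{k+1}). \]
The weights are \emph{admissible} if and only if, for every $k$, we have $A_{k}\ne B_{k}$ and
\[ \max(L_{k},R_{k})<M_{k}<L_{k}+R_{k}. \]
A \emph{doubling} of $C$ is a family of sets $V_{\epsilon}=\{u_{0},x_{0},\dots,u_{N-1},x_{N-1}\}$, for $\epsilon>0$, where
\[ x_{k}=m_{k}-\epsilon w_{k}+\epsilon^{2}z_{k} \]
for some fixed admissible weights and some fixed vectors $z_{k}$.
\end{definition}

\begin{remark}\label{reflection}
The definition is invariant under rotation of the labels. It is also invariant under reversal of the cyclic order, which preserves the signs of the determinants, replaces $r$ by $N-r$, and interchanges the roles of $A$ and $B$ and of $L$ and $R$.
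\end{remark}

\begin{lemma}\label{comparison}
Let $y\in\cone e_{k+r}$ and let $F$ be a supporting functional.
\begin{enumerate}
\item
If $F$ vanishes at $u_{k-1},u_{k},u_{k+1}$ then $F(y)/F(w_{k-1})\le c_{k}(y)/c_{k}(w_{k-1})$.
\item
If $F$ vanishes at $u_{k},u_{k+1},u_{k+2}$ then $F(y)/F(w_{k+1})\le c_{k}(y)/c_{k}(w_{k+1})$.
\end{enumerate}
The inequalities are strict when $y\ne0$ and $F$ is not a multiple of $c_{k}$.
\end{lemma}
\begin{proof}
Let $t$ be the value of $c_{k}/c_{k-1}$ at $u_{k+r}$. Lemma \ref{ratio}(i) gives $c_{k}(y)\ge tc_{k-1}(y)$ and $c_{k}(w_{k-1})<tc_{k-1}(w_{k-1})$. This proves (i) for $F=c_{k-1}$, with strict inequality if $y\ne0$. The general $F$ in (i) is a non-negative combination of $c_{k-1}$ and $c_{k}$. Part (ii) follows by reversal.
\end{proof}

\begin{lemma}\label{weights}
Admissible weights exist.
\end{lemma}
\begin{proof}
Take $B_{k}=1$ and $A_{k}=\lambda M_{k}/c_{k}(w_{k-1})$, where $0<\lambda<1$. Then $L_{k}=\lambda M_{k}$ and $R_{k}=\kappa_{k}M_{k}/\lambda$, where
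\[ \kappa_{k}=\frac{c_{k+1}(w_{k})}{c_{k+1}(w_{k+1})}\cdot\frac{c_{k}(w_{k+1})}{c_{k}(w_{k})}. \]
By Lemma \ref{comparison}(ii) we have $0<\kappa_{k}<1$. The inequalities of Definition \ref{doubling} therefore hold for all $\lambda$ close enough to $1$, and the conditions $A_{k}\ne B_{k}$ exclude only finitely many values.
\end{proof}

\begin{proposition}\label{neighbourly}
There is a doubling of $C$ such that $V_{\epsilon}$ is neighbourly for all sufficiently small $\epsilon$.
\end{proposition}
\begin{proof}
Fix admissible weights. We first choose the $z_{k}$. Given $k$, put $j=k+r$ and $\phi_{k}=F_{k,j}(w_{j})$. Since $2r\ne N$ we have $\phi_{k}>0$. Choose $z_{k}$ so that $\zeta_{k}=F_{k,j}(z_{k})$ lies strictly between $\phi_{k}/A_{j}$ and $\phi_{k}/B_{j}$.

Call $\{u_{k}\}$ the \emph{support} of $u_{k}$, and $e_{k}$ the support of $x_{k}$. Given a pair of members of $V_{\epsilon}$, let $Z$ be the union of their supports. Then $Z$ lies in a facet of $C$, so it is linearly independent and there is a supporting functional $F$ which vanishes on $Z$ and at no other vertex of $C$. Let $g$ be a functional with prescribed values $g_{k}=g(u_{k})$ on $Z$. For small $\epsilon$ the functional $F+\epsilon g$ is positive, and bounded away from zero, at the members of $V_{\epsilon}$ whose support is not contained in $Z$. At any other member $v$ its value is $\epsilon\ell(v)+O(\epsilon^{2})$, where
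\[ \ell(u_{k})=g_{k},\qquad \ell(x_{k})=A_{k}g_{k}+B_{k}g_{k+1}-F(w_{k}). \]
Suppose that $\ell$ vanishes on the given pair and is positive at the other members with support in $Z$. The two vectors of the pair have linearly independent limits as $\epsilon\to0$, so a correction of size $O(\epsilon^{2})$ makes $F+\epsilon g$ into a witness. We find such $F$ and $g$ in the first three of the following four cases.

\emph{Case 1: the pair is not listed in Cases 2--4.} It consists of two non-consecutive vertices of $C$, or it is $\{x_{k},u_{l}\}$ with $l\ne k-1,k+2$, or it is $\{x_{i},x_{j}\}$ with $i-j\ne\pm1,\pm2,\pm r$. Every $x_{k}$ with support in $Z$ then belongs to the pair and has $F(w_{k})>0$, and if there are two of them then their supports are disjoint. Put $g_{l}=0$ when $u_{l}$ belongs to the pair, and choose positive values on the rest of $Z$ so that $\ell$ vanishes at these $x_{k}$.

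\emph{Case 2: $Z=\{u_{k-1},u_{k},u_{k+1}\}$.} Here $F$ may be any positive combination of $c_{k-1}$ and $c_{k}$. Writing $s=F(w_{k-1})/B_{k-1}$ and $t=F(w_{k})/A_{k}$, we have
\[ \ell(x_{k-1})=A_{k-1}g_{k-1}+B_{k-1}(g_{k}-s),\qquad \ell(x_{k})=A_{k}(g_{k}-t)+B_{k}g_{k+1}. \]
There are three pairs to consider. For each we specify $g_{k}$, and then $g_{k-1}$ and $g_{k+1}$ are determined by the vanishing of $\ell$ on the pair.
\begin{itemize}
\item
For $\{x_{k-1},x_{k}\}$ take $0<g_{k}<\min(s,t)$.
\item
For $\{u_{k-1},x_{k}\}$ take $F$ close to $c_{k}$. Then $s<t$ because $L_{k}<M_{k}$, and we take $s<g_{k}<t$.
\item
For $\{x_{k-1},u_{k+1}\}$ take $F$ close to $c_{k-1}$. Then $t<s$ because $R_{k-1}<M_{k-1}$, and we take $t<g_{k}<s$.
\end{itemize}
In each instance the three remaining values of $\ell$ are positive.

\emph{Case 3: the pair is $\{x_{k-1},x_{k+1}\}$.} Take $F=c_{k}$, take $g_{k-1}$ and $g_{k+2}$ small and positive, and solve $\ell(x_{k-1})=\ell(x_{k+1})=0$ for $g_{k}$ and $g_{k+1}$. Then $A_{k}g_{k}$ is close to $L_{k}$ and $B_{k}g_{k+1}$ is close to $R_{k}$. Hence $g_{k}$ and $g_{k+1}$ are positive, and so is $\ell(x_{k})$, which is close to $L_{k}+R_{k}-M_{k}$.

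\emph{Case 4: the pair is $e_{k}$, or it is $\{x_{k},x_{j}\}$ with $j=k+r$.} For both pairs we put $j=k+r$ and use a functional $f=F_{k,j}+\epsilon g+\epsilon^{2}h$, where $g$ vanishes on $e_{k}$ and has positive values $g_{j},g_{j+1}$ on $e_{j}$. For small $\epsilon$, such an $f$ is positive on $V_{\epsilon}$ except possibly at $u_{k},u_{k+1},x_{k},x_{j}$. It agrees with $\epsilon^{2}h$ on $e_{k}$, and
\begin{align*}
f(x_{j})&=\epsilon\,(A_{j}g_{j}+B_{j}g_{j+1}-\phi_{k})+O(\epsilon^{2}),\\
f(x_{k})&=\epsilon^{2}\bigl(\zeta_{k}-g_{j}-g_{j+1}+h(m_{k})\bigr)+O(\epsilon^{3}).
\end{align*}
On the positive solutions of $A_{j}g_{j}+B_{j}g_{j+1}=\phi_{k}$, the sum $g_{j}+g_{j+1}$ takes values on both sides of $\zeta_{k}$.

For the pair $e_{k}$, take a solution with $g_{j}+g_{j+1}<\zeta_{k}$, increase $g_{j}$ slightly, and put $h=0$. Then $f$ is a witness. For the pair $\{x_{k},x_{j}\}$, take a solution with $g_{j}+g_{j+1}>\zeta_{k}$. Give $h$ positive values on $e_{k}$ such that $h(m_{k})=g_{j}+g_{j+1}-\zeta_{k}$, and choose its values on $e_{j}$ so that the coefficient of $\epsilon^{2}$ in $f(x_{j})$ vanishes. Then $f(x_{k})$ and $f(x_{j})$ are $O(\epsilon^{3})$, and a correction of that size makes $f$ into a witness.
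\end{proof}

\section{Proof that no vertex can be added to a doubling}

\begin{proposition}\label{maximal}
Let $(V_{\epsilon})$ be a doubling of $C$. For all sufficiently small $\epsilon$ there is no vector $p\notin V_{\epsilon}$ such that $V_{\epsilon}\cup\{p\}$ is neighbourly.
\end{proposition}

The proof occupies this section. Suppose that such a vector $p=p_{\epsilon}$ exists for each $\epsilon$ in a sequence tending to zero. Note that $p$ is not a multiple of any $v\in V_{\epsilon}$, since some witness vanishes at $v$ but not at $p$. We are free to multiply $p$ by positive scalars and to pass to subsequences, and limits are taken along the current subsequence.

\begin{notation}
For each labelled pair in $V_{\epsilon}\cup\{p\}$ choose a witness of norm $1$, and pass to a subsequence along which all the chosen witnesses converge. When a particular pair is under discussion we write $f$ for its witness, $F$ for the limit of $f$, and
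\[ \sigma_{k}=f(u_{k})/\epsilon\ge0. \]
\end{notation}

Each $F$ is a supporting functional. It vanishes at $u_{k}$ if $u_{k}$ is in the pair, and it vanishes on $e_{k}$ if $x_{k}$ is in the pair. Dividing the inequality $f(x_{k})\ge0$ by $\epsilon$ gives
\begin{equation}\label{basic}
A_{k}\sigma_{k}+B_{k}\sigma_{k+1}\ge F(w_{k})+o(1).
\end{equation}
If $x_{k}$ is in the pair then \eqref{basic} holds with equality, so that $\sigma_{k}$ and $\sigma_{k+1}$ are bounded. We shall also use the observation that a linear combination of $u_{r}$ and $u_{r+1}$ lies in $\cone e_{r}$ if and only if $F_{0,r-1}$ and $F_{0,r+1}$ are non-negative on it, and that it is zero if and only if both vanish on it.

The inequality $M_{0}<L_{0}+R_{0}$ enters through the next lemma.

\begin{lemma}[The Key Lemma]\label{key}
Let $y\in\cone e_{r}$, and suppose that
\[ A_{0}\sigma_{0}\ge F(y)+o(1) \]
for every pair $\{x_{0},v\}$ with $v\in V_{\epsilon}$. Then $B_{-1}G(y)<A_{0}G(w_{-1})$ for every supporting functional $G$ which vanishes at $u_{-1},u_{0},u_{1}$.
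\end{lemma}
\begin{proof}
Put $y'=w_{0}-y$. For the pairs in question \eqref{basic} is an equality when $k=0$, and so
\begin{equation}\label{complement}
B_{0}\sigma_{1}\le F(y')+o(1).
\end{equation}
For the pairs $\{x_{0},x_{r\pm1}\}$ the limit $F$ is a positive multiple of $F_{0,r\pm1}$. Thus $F_{0,r\pm1}(y')\ge0$, and $y'\in\cone e_{r}$.

Now consider the pair $\{x_{0},u_{2}\}$. Here $F$ vanishes at $u_{0},u_{1},u_{2}$, and $\sigma_{2}=0$. So \eqref{basic} with $k=1$ reads $A_{1}\sigma_{1}\ge F(w_{1})+o(1)$. Together with \eqref{complement} this gives $F(y')/F(w_{1})\ge B_{0}/A_{1}$. By Lemma \ref{comparison}(ii) we have $c_{0}(y')\ge R_{0}$, and therefore
\[ c_{0}(y)\le M_{0}-R_{0}<L_{0}. \]
In other words $c_{0}(y)/c_{0}(w_{-1})<A_{0}/B_{-1}$, and Lemma \ref{comparison}(i) completes the proof.
\end{proof}

Fix a complement $W$ to the span of $e_{0}$ in $\R^{5}$ such that $e_{r}\subset W$.

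\begin{lemma}\label{edge}
It is impossible that $p=\alpha u_{0}+\beta u_{1}+q$ with $\alpha,\beta>0$, $q\in W$ and $\|q\|=o(\min(\alpha,\beta))$.
\end{lemma}
\begin{proof}
Suppose that $p$ has this form. If a pair contains $p$ then $\alpha f(u_{0})+\beta f(u_{1})=-f(q)$, and it follows that its limit $F$ vanishes on $e_{0}$.

For small $\epsilon$ the coordinates of $x_{0}$ along $u_{0}$ and $u_{1}$ are positive. Subtract from $p$ the largest multiple $\lambda x_{0}$ which leaves both of these coordinates non-negative. Then $\lambda>0$ and one of the two coordinates becomes zero. By Remark \ref{reflection} we may assume that it is always the second. Since $p-\lambda x_{0}\ne0$, some positive multiple of it has the form
\[ \rho_{\epsilon}u_{0}-\epsilon y_{\epsilon},\qquad \rho_{\epsilon}\ge0,\quad y_{\epsilon}\in W,\quad \rho_{\epsilon}+\|y_{\epsilon}\|=1. \]
We may assume that $(\rho_{\epsilon},y_{\epsilon})$ tends to a limit $(\rho,y)\ne(0,0)$. Applying the witnesses to this vector, we find that
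\begin{align}
\rho_{\epsilon}\sigma_{0}&<f(y_{\epsilon})&&\text{for pairs containing $p$ but not $x_{0}$},\label{withp}\\
\rho_{\epsilon}\sigma_{0}&>f(y_{\epsilon})&&\text{for pairs containing $x_{0}$ but not $p$}.\label{withx}
\end{align}
Let $i\in\{r-1,r,r+1\}$. For each of the pairs $\{p,x_{i}\}$ and $\{x_{0},x_{i}\}$ the limit is a positive multiple of $F_{0,i}$, and for the second we have $A_{0}\sigma_{0}\le F(w_{0})+o(1)$. Hence
\[ 0\le F_{0,i}(y)\le\rho F_{0,i}(w_{0})/A_{0}. \]
The case $i=r$ gives $F_{0,r}(y)=0$. As $y\in W$, this places $y$ in the span of $e_{r}$. The cases $i=r\pm1$ then show that $y\in\cone e_{r}$, and that $\rho=0$ would imply $y=0$. So $\rho>0$, and after multiplying $(\rho_{\epsilon},y_{\epsilon})$ by a positive constant we may take $\rho=A_{0}$.

By \eqref{withx}, the vector $y$ satisfies the hypothesis of the Key Lemma \ref{key}. On the other hand, for the pair $\{u_{-1},p\}$ the limit $F$ vanishes at $u_{-1},u_{0},u_{1}$, and \eqref{basic} with $k=-1$ reads $B_{-1}\sigma_{0}\ge F(w_{-1})+o(1)$. Now \eqref{withp} gives $B_{-1}F(y)\ge A_{0}F(w_{-1})$, contrary to the conclusion of that lemma.
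\end{proof}

\begin{lemma}\label{vertex}
It is impossible that $p$ tends to a positive multiple of $u_{0}$.
\end{lemma}
\begin{proof}
Suppose that it does. After scaling we can write $p=u_{0}+\delta d_{\epsilon}$, where $\delta>0$ tends to zero and $d_{\epsilon}$ is a unit vector orthogonal to $u_{0}$. We may assume that $d_{\epsilon}$ has a limit $d$. Then
\begin{align}
F(d)&\le0&&\text{for pairs containing $p$ but not $u_{0}$},\label{dwithp}\\
F(d)&\ge0&&\text{for pairs containing $u_{0}$ but not $p$}.\label{dwithu}
\end{align}
For $2\le i\le N-3$, the limits for the pairs $\{p,x_{i}\}$ and $\{u_{0},x_{i}\}$ are non-negative combinations of $F_{-1,i}$ and $F_{0,i}$. These two functionals can therefore be neither both positive nor both negative at $d$. By Lemma \ref{uniform} and Remark \ref{reflection} we may assume that
\begin{equation}\label{signs}
F_{-1,i}(d)\ge0\ge F_{0,i}(d)\qquad(2\le i\le N-3).
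\end{equation}
Note that this range includes $r-2$, $r-1$, $r$ and $r+1$.

For the pair $e_{0}$, inequality \eqref{basic} forces $F(w_{0})=0$, so that $F$ is a positive multiple of $F_{0,r}$. By \eqref{dwithu} and \eqref{signs} we have $F_{0,r}(d)=0$. Thus
\[ d=\gamma u_{0}+\tau u_{1}-y \]
with $y$ in the span of $e_{r}$. From \eqref{signs} with $i=r\pm1$ we get $y\in\cone e_{r}$, and from \eqref{signs} with $i=r-2$ we get
\begin{equation}\label{tau}
\tau F_{-1,r-2}(u_{1})\ge F_{-1,r-2}(y).
\end{equation}
The functional $F_{-1,r-2}$ is positive at $u_{1}$ and on $e_{r}$, and $d$ is not a multiple of $u_{0}$. Hence $\tau>0$. If $y=0$ then $p=(1+o(1))u_{0}+\delta(\tau+o(1))u_{1}+q$ with $q\in W$ and $\|q\|=o(\delta)$, which Lemma \ref{edge} forbids. So $y\ne0$.

Let $t$ be the value of $F_{-1,r-1}/F_{-1,r-2}$ at $u_{1}$. By Lemma \ref{ratio}(ii) the values of this ratio at $u_{r}$ and $u_{r+1}$ are less than $t$. Using \eqref{tau} we obtain
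\[ F_{-1,r-1}(y)<tF_{-1,r-2}(y)\le\tau F_{-1,r-1}(u_{1}), \]
that is,
\begin{equation}\label{strict}
F_{-1,r-1}(d)>0.
\end{equation}

Next we compare $\delta$ with $\epsilon$. For a pair $\{x_{0},v\}$ with $v\in V_{\epsilon}$ we have $F(d)=-F(y)$, and so the inequality $f(p)>0$ says that
\[ \sigma_{0}>\frac{\delta}{\epsilon}\bigl(F(y)+o(1)\bigr). \]
Here $\sigma_{0}$ is bounded, and $F(y)>0$ for at least one of the choices $v=x_{r\pm1}$. Therefore $\delta/\epsilon$ is bounded, and we may assume that it tends to some $\mu\ge0$. The same inequality now shows that the Key Lemma \ref{key} applies to $\mu A_{0}y$. In terms of the vector
\[ b=w_{-1}+\mu B_{-1}d, \]
its conclusion gives $c_{-1}(b)>0$ and $c_{0}(b)>0$. For $2\le i\le N-3$ we have $F_{-1,i}(b)\ge F_{-1,i}(w_{-1})\ge0$ by \eqref{signs}, and the last inequality is strict unless $i=r-1$. We have now accounted for all the facets containing $e_{-1}$. Consequently a supporting functional which vanishes on $e_{-1}$ and is not positive at $b$ must be a positive multiple of $F_{-1,r-1}$.

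Finally consider the pair $\{u_{-1},p\}$. Its limit $F$ vanishes on $e_{-1}$. From $f(p)=0$ we get $\sigma_{0}\to-\mu F(d)$, while \eqref{basic} gives $B_{-1}\sigma_{0}\ge F(w_{-1})+o(1)$. Hence $F(b)\le0$, and $F$ is a positive multiple of $F_{-1,r-1}$. Now \eqref{dwithp} contradicts \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal}]
Scale $p$ to have norm $1$ and assume that it tends to $p_{0}$. Whenever $e_{i}$ and $e_{j}$ are disjoint, the witness for $\{x_{i},x_{j}\}$ is positive at $p$ and tends to a positive multiple of $F_{i,j}$. So every facet functional of $C$ is non-negative at $p_{0}$, and $p_{0}$ is a positive combination of a non-empty set $Z$ of vertices of $C$.

For each $l$ the limit for the pair $\{p,u_{l}\}$ vanishes on $Z\cup\{u_{l}\}$. Thus the facets which contain $Z$ cover all $N$ vertices of $C$. But the facets which contain two non-consecutive vertices $u_{i}$ and $u_{j}$ involve only the vertices $u_{i},u_{i\pm1},u_{j},u_{j\pm1}$. Since $N>6$, it follows that $Z$ is contained in some $e_{k}$. After rotating the labels we have $Z=e_{0}$ or $Z=\{u_{0}\}$. These possibilities are excluded by Lemmas \ref{edge} and \ref{vertex}.
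\end{proof}

\begin{proof}[Proof of Theorem A]
Take the doubling of Proposition \ref{neighbourly}, with $r=4$. For small $\epsilon$ each $x_{k}$ has positive first coordinate, so it can be scaled to lie in $\R^{4}$, and the scaled point tends to a point of the segment $[u_{k},u_{k+1}]$ as $\epsilon\to0$. We obtain neighbourly $4$-polytopes with $2N$ vertices, including those of $C$, in any given neighbourhood of $C$. For small $\epsilon$ they are maximal by Proposition \ref{maximal}.
\end{proof}

\section{Neighbourly $4$-polytopes without universal edges}

The next lemma is the $4$-dimensional case of the existence statement in Shemer's Sewing Theorem (\cite{Shemer}, Theorem 4.6). It has a short proof in the present language.

\begin{lemma}\label{sewing}
A neighbourly $4$-polytope with a universal edge is not maximal.
\end{lemma}
\begin{proof}
Let $V$ be the vertex set and let $\{a,b\}$ be a universal edge. Choose a vector $w$ whose image in the quotient lies beyond one edge of the quotient polygon and beneath all the others, and put $x=a+b-\epsilon w$ for small $\epsilon>0$. A witness for any pair in $V$ other than $\{a,b\}$ is positive at $x$. The pair $\{a,b\}$ has a witness which is negative at $w$, and this too is positive at $x$. Finally let $v\in V$. Since the edge is universal, there is a functional which vanishes on $\{a,b,v\}$ and is positive at $w$ and on the rest of $V$. Change it by $O(\epsilon)$, keeping the value zero at $v$ and making it positive at those of $a,b$ which differ from $v$, so that it vanishes at $x$. The result is a witness for $\{x,v\}$. Thus $V\cup\{x\}$ is neighbourly, and $x$ can be scaled to lie in $\R^{4}$.
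\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem A to a cyclic polytope with $n/2$ vertices, and then Lemma \ref{sewing}.
\end{proof}

\begin{remark}\label{scope}
Proposition \ref{maximal} allows $p$ to be any vector of $\R^{5}$. Our polytopes therefore remain maximal after every projective transformation which keeps them bounded. However, the proof relies on the vertices $x_{k}$ being close to the edges of $C$, and this need not be so in other realizations of the same face lattice. We leave open whether there is a combinatorial type of neighbourly $4$-polytope all of whose realizations are maximal, and whether Theorem A has an analogue in every even dimension greater than $4$.
\end{remark}

\end{document}
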